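\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}
\newtheorem*{theoremvar}{Theorem 1'}
\newcommand{\F}{\mathcal{F}}

\title{Induced matchings in connected bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We prove that a connected bipartite graph with maximum degree at most $d$ and no
induced matching of size $k+1$ has at most $kd^2-\frac16(k-3)d$ edges. This
confirms a conjecture of Faudree, Gy\'arf\'as, Schelp and Tuza from 1989. The
constant $\frac16$ is within a factor of $3$ of the best possible one, and the
corresponding induced matching can be found in polynomial time.
\end{abstract}

\section{Introduction}

A set $M$ of edges of a graph $G$ is an \emph{induced matching} if no two edges
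of $M$ share an end or are joined by an edge of $G$. The \emph{strong matching
number} $\nu_s(G)$ is the largest size of such a set. We write $n(G)$ and $m(G)$
for the numbers of vertices and edges of $G$. All graphs are finite and simple.

Computing $\nu_s(G)$ is NP-hard already for bipartite graphs
\cite{SV82,Cameron89}, and much work has gone into lower bounds for graphs of
bounded degree. For connected graphs with at least one edge, Joos, Rautenbach and
Sasse \cite{JRS14} obtained $\nu_s(G)\geq\frac16n(G)$ when the maximum degree is
at most $3$. Nguyen \cite{Nguyen14} and Joos \cite{Joos14} obtained
$\nu_s(G)\geq\frac19n(G)$ when it is at most $4$. Each of these bounds has one
exceptional graph. Joos \cite{Joos16} found the sharp bound of this kind for large
maximum degree.

The subject goes back to Erd\H{o}s and Ne\v{s}et\v{r}il, who asked for the largest
number of edges in a graph $G$ with maximum degree $d$ and $\nu_s(G)\leq k$.
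Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT90} solved the case $k=1$. Faudree,
Gy\'arf\'as, Schelp and Tuza \cite{FGST89} solved the problem for bipartite
graphs, where the answer is
\[
 m(G)\leq kd^2 .
\]
Equality holds for $k$ disjoint copies of $K_{d,d}$. For $k=2$ it also holds for
the $d$-regular graphs obtained from $C_8$ by replacing vertices with independent
sets. For $k>2$, however, they showed that a connected bipartite graph has at most
$kd^2-d$ edges, and they conjectured that the loss grows linearly with $k$.

\begin{conj}[\cite{FGST89}]
\label{conj:FGST}
There is a constant $c>0$ such that, for all sufficiently large $k$ and $d$, every
connected bipartite graph $G$ with maximum degree at most $d$ and
$\nu_s(G)\leq k$ satisfies
\[
 m(G)\leq kd^2-ckd .
\]
\end{conj}

We know of no earlier improvement of the bound $kd^2-d$ for general $d$. The
results of \cite{JRS14,Nguyen14,Joos14,Joos16} do not give one, since their bounds
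are governed by graphs that are not bipartite or have small strong matching
number. Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $d\geq2$, and let $G$ be a connected bipartite graph with maximum degree at
most $d$ and $\nu_s(G)\leq k$. Then
\[
 m(G)\leq kd^2-\left\lceil\frac{k-3}{6}\right\rceil d .
\]
\end{theorem}

Thus Conjecture \ref{conj:FGST} holds with $c=\frac19$ for all $k\geq4$ and
$d\geq2$, and with any $c<\frac16$ for large $k$. An example at the end of the
paper shows that it fails for $c>\frac12$. We do not determine the best value of
$c$.

The proof builds on the local reduction of Nguyen \cite{Nguyen14}, which in turn
follows \cite{JRS14}. There one deletes the neighborhood of an edge from a minimal
counterexample and counts the vertices that become isolated. If there are too many
of them, they are used to find two matching edges in place of one. We iterate this
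step until no isolated vertex is left, building one induced matching for each side
of the bipartition. Our rule for choosing the edges is a sequential version of the
minimal cover argument in \cite{FGST89}. The reductions fail only on certain pieces
with $2d$ vertices, and we treat these by a separate count.

\section{Proof of the main theorem}

Fix $d\geq2$. From now on every graph is bipartite, with sides $A$ and $B$, and
has maximum degree at most $d$. We write $N(v)$ for the set of neighbors of a
vertex $v$. For a vertex set $Z$, the subgraph induced by $Z$ is $G[Z]$ and the
subgraph induced by the other vertices is $G-Z$. For a matching $M$, let $N(M)$ be
the union of the sets $N(v)$ over all ends $v$ of edges of $M$. Note that $N(M)$
contains these ends.

We will bound the number of vertices.

\begin{theoremvar}
If $G$ is a connected bipartite graph with maximum degree at most $d$, then
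\[
 n(G)\leq\Big(2d-\frac13\Big)\nu_s(G)+1 .
\]
\end{theoremvar}

Theorem \ref{thm:main} follows. Indeed, if $\nu_s(G)\leq k$, then the smaller side
of $G$ has at most $dk-\lceil (k-3)/6\rceil$ vertices, each of degree at most $d$.

A \emph{cell} is a set $X=N(a)\cup N(b)$, where $a\in A$ and $b\in B$ are adjacent
vertices of degree $d$. For each cell we fix such an edge $ab$ and call it the
\emph{central edge}. Thus $X\cap B=N(a)$, $X\cap A=N(b)$ and $|X|=2d$. A
\emph{port} of $X$ is a vertex of $X$ with a neighbor outside $X$. The ends of the
central edge are not ports. Two vertices of $X$ are \emph{opposite} if they lie on
different sides and are not adjacent. Since $X$ has $d$ vertices on each side,
\begin{equation}
\label{eq:opp}
 \text{\em a vertex of $X$ with $s$ neighbors outside $X$ has at least $s$
 opposite vertices.}
\end{equation}

A family $\F$ of cells, possibly empty, is \emph{scattered} if its members are
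pairwise disjoint, no edge joins two of them, and $G-\bigcup\F$ has no isolated
vertex. Theorem 1' rests on two inequalities. First, every graph $G$ with no
isolated vertex and no $d$-regular component has a scattered family $\F$ with
\begin{equation}
\label{eq:few}
 n(G)\leq(2d-1)\nu_s(G)+|\F| .
\end{equation}
Second, if $G$ is connected and $V(G)$ is not a cell, then every scattered family
$\F$ satisfies
\begin{equation}
\label{eq:many}
 n(G)\leq(2d+1)\nu_s(G)-2|\F| .
\end{equation}

We begin by deducing Theorem 1' from them. The theorem is clear if $n(G)=1$ or
$V(G)$ is a cell, so assume that neither holds. If $G$ is not $d$-regular, then
adding twice (\ref{eq:few}) to (\ref{eq:many}) gives
\[
 3n(G)\leq(6d-1)\nu_s(G).
\]
If $G$ is $d$-regular, then $n(G)$ is even and at least $4$. Let $G'$ be obtained
from $G$ by deleting a leaf of a spanning tree. It is connected and has odd order,
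so it is not $d$-regular and $V(G')$ is not a cell. Hence
$3(n(G)-1)\leq(6d-1)\nu_s(G')\leq(6d-1)\nu_s(G)$, as required.

\medskip

We now prove (\ref{eq:few}). Let $G$ be a counterexample of minimum order. Call a
nonempty set $Z\subseteq V(G)$ \emph{reducible} if neither $G[Z]$ nor $G-Z$ has an
isolated vertex, and $G$ has an induced matching $M$ with
\[
 N(M)\subseteq Z\qquad\text{and}\qquad |Z|\leq(2d-1)|M| .
\]

\begin{claim}
\label{clm:red}
No set is reducible, and no cell is the vertex set of a component of $G$.
\end{claim}

\begin{proof}
Let $Z$ be a reducible set or a cell that forms a component, and let $G'=G-Z$.
Then $G'$ has no isolated vertex. It has no $d$-regular component either, because
such a component would be a component of $G$. By minimality, $G'$ has a scattered
family $\F'$ with
\[
 n(G')\leq(2d-1)\nu_s(G')+|\F'| .
\]
A vertex of degree $d$ in $G'$ has the same neighbors in $G$, so the members of
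$\F'$ are cells of $G$.

If $Z$ is reducible, with matching $M$, then $\F'$ is scattered in $G$ because
$G[Z]$ has no isolated vertex. Moreover, $\nu_s(G)\geq\nu_s(G')+|M|$. So $\F'$
satisfies (\ref{eq:few}) for $G$. If $Z$ is a cell that forms a component, then
$\nu_s(G)\geq\nu_s(G')+1$, and the scattered family $\F'\cup\{Z\}$ satisfies
(\ref{eq:few}). Both conclusions contradict the choice of $G$.
\end{proof}

Let $v$ be a vertex of minimum degree, say $v\in B$. Then
$1\leq|N(v)|\leq d-1$. Fix a neighbor $a$ of $v$. We construct edges
$h_1p_1,h_2p_2,\dots$ and sets $Z_1\subset Z_2\subset\cdots$, starting with
\[
 h_1=a,\qquad p_1=v,\qquad Z_1=N(a)\cup N(v).
\]
Call a vertex \emph{usable at time $t$} if it is adjacent to none of
$p_1,\dots,p_t$. If $G-Z_t$ has no isolated vertex, we stop. Otherwise, among the
isolated vertices of $G-Z_t$ we choose a vertex $p_{t+1}$ whose set of neighbors
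usable at time $t$ is minimal under inclusion. We let $h_{t+1}$ be any vertex of
this set, and put
\[
 Z_{t+1}=Z_t\cup N(h_{t+1}).
\]
The next claim shows that $h_{t+1}$ exists.

\begin{claim}
\label{clm:usable}
Every isolated vertex of $G-Z_t$ has a neighbor that is usable at time $t$.
\end{claim}

\begin{proof}
We use induction on $t$. If an isolated vertex $q$ of $G-Z_1$ has no neighbor
usable at time $1$, then $N(q)\subseteq N(v)$. As $v$ has minimum degree,
$N(q)=N(v)$. Hence $q\in N(a)\subseteq Z_1$, a contradiction.

Now let $q$ be an isolated vertex of $G-Z_{t+1}$. All neighbors of
$p_1,\dots,p_{t+1}$ lie in $Z_t$, so a neighbor of $q$ outside $Z_t$ is usable at
time $t+1$. If $q$ has no such neighbor, then it is isolated in $G-Z_t$. Its set
of neighbors usable at time $t$ does not contain $h_{t+1}$, because
$q\notin Z_{t+1}$. By the minimal choice of $p_{t+1}$, this set is therefore not
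contained in $N(p_{t+1})$. One of its members is thus still usable at time $t+1$.
\end{proof}

Since $p_{t+1}\in Z_{t+1}\setminus Z_t$, the procedure stops, say with $r$ edges
and the set $Z=Z_r$. Then $G-Z$ has no isolated vertex. Each $G[Z_t]$ is
connected, because $h_{t+1}\in Z_t$ for all $t<r$. Put
\[
 M_A=\{h_ip_i: h_i\in A\}\qquad\text{and}\qquad M_B=\{h_ip_i: h_i\in B\}.
\]
Claims \ref{clm:two} and \ref{clm:cell} hold however the choices in the procedure
are made.

\begin{claim}
\label{clm:two}
The sets $M_A$ and $M_B$ are induced matchings with
$N(M_A)\cup N(M_B)\subseteq Z$, and $|M_A|=|M_B|$.
\end{claim}

\begin{proof}
Let $i<j$. Then $h_j$ is not adjacent to $p_i$, since $h_j$ was usable when it was
chosen. Also $p_j$ is not adjacent to $h_i$, since $p_j\notin Z_{j-1}$. If $h_i$
and $h_j$ lie on the same side, it follows that $h_ip_i$ and $h_jp_j$ are disjoint
and not joined by an edge. So $M_A$ and $M_B$ are induced matchings. By
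construction, $N(h_i)\cup N(p_i)\subseteq Z_i$ for every $i$.

We have $|Z_1|\leq 2d-1$. For $i\geq2$, the vertex $h_i$ has a neighbor in
$Z_{i-1}$, so $|Z_i\setminus Z_{i-1}|\leq d-1$. Hence $|Z|\leq d+(d-1)r$. If the
two matchings have different sizes and $M$ is the larger one, then
$r\leq2|M|-1$ and
\[
 |Z|\leq(2d-2)|M|+1\leq(2d-1)|M| .
\]
Then $Z$ is reducible, contrary to Claim \ref{clm:red}.
\end{proof}

In particular, $r=2|M_B|\geq2$.

\begin{claim}
\label{clm:cell}
We have $r=2$, and $Z=N(a)\cup N(h_2)$ is a cell.
\end{claim}

\begin{proof}
Let $Y=N(h_1)\cup\dots\cup N(h_r)$, so that $Z=Y\cup N(v)$. For $i\geq2$, the
vertex $h_i$ lies in $Z_{i-1}\setminus N(v)$, and so it is adjacent to one of
$h_1,\dots,h_{i-1}$. In particular, $h_2$ is adjacent to $h_1=a$. It follows that
for $i\geq3$ the vertex $h_i$ has a neighbor in
$N(h_1)\cup\dots\cup N(h_{i-1})$. Therefore
\begin{equation}
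\label{eq:Y}
 |Y|\leq2d+(d-1)(r-2)=(2d-2)|M_B|+2 .
\end{equation}

Suppose that $N(v)\not\subseteq Y$. We show that $Y'=Y\setminus\{v\}$ is
reducible. The vertex $v$ is adjacent to no $p_i$ with $i\geq2$, since these lie
outside $Z_1$. Hence $v$ is none of the vertices $h_i$. So all $h_i$ lie in $Y'$,
and $G[Y']$ has no isolated vertex. The graph $G-Y'$ arises from $G-Z$ by putting
back $v$ and the nonempty set $N(v)\setminus Y$, so it has no isolated vertex
either. For $h_ip_i\in M_B$ we have
\[
 N(h_i)\subseteq Y\cap A\subseteq Y'\qquad\text{and}\qquad
 N(p_i)\subseteq(Z\cap B)\setminus\{v\}\subseteq Y' .
\]
Finally, $v\in Y$, so (\ref{eq:Y}) gives $|Y'|\leq(2d-1)|M_B|$. This contradicts
Claim \ref{clm:red}.

Thus $Z=Y$. Since $Z$ is not reducible, $|Y|>(2d-1)|M_B|$. By (\ref{eq:Y}), this
forces $|M_B|=1$ and $|Y|=2d$. So $r=2$, and the adjacent vertices $a$ and $h_2$
both have degree $d$.
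\end{proof}

We take $ah_2$ as the central edge of $Z$. Note that $h_2\in B$ and $p_2\in A$.
The vertices $v$ and $p_2$ belong to $Z$ and are not ports.

\begin{claim}
\label{clm:complete}
Every neighbor of $p_2$ is adjacent to every neighbor of $v$.
\end{claim}

\begin{proof}
Let $h\in N(p_2)$. Since $h$ and $v$ both lie in $B$, the vertex $h$ is usable at
time $1$. We may therefore run the procedure with $h$ in place of $h_2$. Claim
\ref{clm:cell}, applied to that run, gives $N(v)\subseteq N(a)\cup N(h)$. As
$N(v)\subseteq A$, we obtain $N(v)\subseteq N(h)$.
\end{proof}

\begin{claim}
\label{clm:pair}
Some port of $Z$ is opposite to a vertex that is not a port.
\end{claim}

\begin{proof}
Suppose not. By Claim \ref{clm:red}, the cell $Z$ has a port, and by
(\ref{eq:opp}) this port has an opposite vertex. So there are two opposite ports
$x\in A$ and $y\in B$. Since $v$ and $p_2$ are not ports, $x$ is adjacent to $v$
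and $y$ is adjacent to $p_2$. By Claim \ref{clm:complete}, $x$ and $y$ are
adjacent, a contradiction.
\end{proof}

Let $w$ be a port of $Z$ that is opposite to a non-port $u$, and let $z$ be the
end of the central edge that lies on the same side as $w$. Then $uz$ is an edge
and
\[
 N(u)\cup N(z)\subseteq Z\setminus\{w\}.
\]
The set $Z\setminus\{w\}$ has $2d-1$ vertices. It contains the central edge, so it
induces a graph without isolated vertices. Its deletion leaves no isolated vertex,
because $G-Z$ has none and $w$ is a port. Hence $Z\setminus\{w\}$ is reducible.
This contradicts Claim \ref{clm:red} and proves (\ref{eq:few}).

\medskip

We turn to (\ref{eq:many}). Let $G$ be a connected graph whose vertex set is not a
cell, and let $\F$ be a scattered family in $G$. Every cell has a port. We say
that a cell of $\F$ has
\begin{itemize}
\item \emph{type $A$} if it has a port in $A$ that is opposite to a non-port;
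\item \emph{type $B$} if it has a port in $B$ that is opposite to a non-port;
\item \emph{type $C$} otherwise.
\end{itemize}
A cell that satisfies both of the first two conditions is given just one of these
types, chosen arbitrarily. Let $f_A,f_B,f_C$ be the numbers of cells of each type,
and put $f=|\F|=f_A+f_B+f_C$.

\begin{claim}
\label{clm:side}
There is an integer $j\geq0$ such that $G$ has an induced matching of size $f+j$
and
\[
 |B|+f_B+\frac{f_C}{2}\leq d(f+j)+\frac j2 .
\]
\end{claim}

\begin{proof}
For each cell $X\in\F$ of type $B$ or $C$, we choose a vertex $u_X\in X\cap A$ and
a nonempty set $W_X\subseteq X\cap B$ of ports opposite to $u_X$, as follows.

If $X$ has type $B$, then $W_X$ consists of one port, and $u_X$ is a non-port
opposite to it. If $X$ has type $C$, then every vertex opposite to a port is a
port. By (\ref{eq:opp}), $X$ therefore has ports on both sides. We let $u_X$ be a
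port in $A$, and $W_X$ the set of all vertices opposite to $u_X$.

Put $Q_X=N(u_X)\setminus X$. This set is empty for type $B$. It is disjoint from
$\bigcup\F$ because $\F$ is scattered, and (\ref{eq:opp}) gives $|Q_X|\leq|W_X|$.

Call a cell $X$ of type $C$ \emph{crowded} if $Q_X$ meets $Q_{X'}$ for another
cell $X'$ of type $C$, and \emph{lonely} otherwise. Let $Q$ be the union of the
sets $Q_X$ over all crowded cells. Let each vertex of $Q$ divide a unit weight
equally among the sets $Q_X$ that contain it. Every crowded cell has a vertex in
$Q_X$ that gives it weight at most $\frac12$, so
\begin{equation}
\label{eq:Q}
 |Q|\leq\sum_{X\text{ crowded}}\Big(|W_X|-\frac12\Big).
\end{equation}

We build a set $M$ of edges greedily. Start with $M=\emptyset$ and
\[
 S=A\setminus\bigcup\F,\qquad
 T=\Big(B\setminus\Big(Q\cup\bigcup\F\Big)\Big)\cup\bigcup_XW_X ,
\]
where $X$ ranges over the cells of types $B$ and $C$. Every vertex of $T$ has a
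neighbor in $S$. For vertices outside $\bigcup\F$, this holds because
$G-\bigcup\F$ has no isolated vertex. For vertices in a set $W_X$, it holds
because they are ports and no edge joins two cells of $\F$.

As long as $T\neq\emptyset$, perform the following step.
\begin{enumerate}
\item Choose $p\in T$ with $N(p)\cap S$ minimal under inclusion, choose
$h\in N(p)\cap S$, and add $hp$ to $M$.
\item Delete $N(h)$ from $T$ and $N(p)$ from $S$.
\item If $p\in W_X$ for a lonely cell $X$, delete $Q_X$ from $T$. If $p\in Q_X$
for a lonely cell $X$, delete $W_X$ from $T$. In both cases call $X$
\emph{touched}.
\end{enumerate}
A vertex $q$ that remains in $T$ is not adjacent to $h$. By the choice of $p$, the
set $N(q)\cap S$ was then not contained in $N(p)$, so $q$ still has a neighbor in
$S$. Hence the process continues until $T$ is empty. The deletions in (2) ensure
that $M$ is an induced matching. Let $j=|M|$ at the end.

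Now add one edge to $M$ for each cell $X\in\F$. Let $a_Xb_X$ be its central edge,
with $b_X\in B$. If $X$ has type $B$ or $C$ and an edge of $M$ has an end in
$W_X$, add $u_Xb_X$. Otherwise add $a_Xb_X$.

We check that the result is an induced matching. No edge joins two of the added
edges, since $\F$ is scattered. The only ends of edges of $M$ inside $X$ lie in
$W_X$. Thus an added central edge neither meets $M$ nor is joined to it. Suppose
that $u_Xb_X$ is added. The vertex $b_X$ is not a port, so it is not in $W_X$, and
all its neighbors lie in $X\cap A$. The vertex $u_X$ has no neighbor in $W_X$. It
remains to see that no edge of $M$ has an end in $Q_X$. For type $B$ this set is
empty. For a crowded cell it is disjoint from $T$ from the start. For a lonely
cell, the third rule prevents $M$ from having ends in both $W_X$ and $Q_X$. So we
have an induced matching of size $f+j$.

Finally, we count the vertices of $T$. Initially,
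\[
 |T|=|B|-df-|Q|+\sum_X|W_X| .
\]
The second rule deletes at most $dj$ of them. For a touched cell $X$, only one of
the two deletions in the third rule can occur, so this rule deletes at most
$|W_X|$ vertices on account of $X$. Therefore
\[
 dj\geq|B|-df-|Q|+\sum_{X\text{ not touched}}|W_X| .
\]
The sets $W_X\cup Q_X$ of the lonely cells are pairwise disjoint, so each step
touches at most one cell. Hence at least $f_C-j$ cells of type $C$ are not
touched, and these include all crowded cells. Using (\ref{eq:Q}) and
$|W_X|\geq1$, we obtain
\[
 dj\geq|B|-df+f_B+\frac{f_C-j}{2},
\]
which is the claimed inequality.
\end{proof}

Since $f+j\leq\nu_s(G)$, Claim \ref{clm:side} and its counterpart with the sides
exchanged give
\begin{align*}
 |B|+f_B+\frac{f_C}{2}&\leq d\,\nu_s(G)+\frac{\nu_s(G)-f}{2},\\
 |A|+f_A+\frac{f_C}{2}&\leq d\,\nu_s(G)+\frac{\nu_s(G)-f}{2}.
\end{align*}
Their sum is $n(G)+f\leq(2d+1)\nu_s(G)-f$. This is (\ref{eq:many}), and the proofs
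of Theorems 1' and \ref{thm:main} are complete. \qed

\medskip

The following example limits the constant in Conjecture \ref{conj:FGST}. Let
$s\geq1$. Take $s$ disjoint edges $e_1,\dots,e_s$ and $(2d-3)s+1$ copies of
$K_{d,d}$ minus an edge. Each copy has two vertices of degree $d-1$. For
$i=1,\dots,s-1$, choose a new copy, and join one of these two vertices to an end
of $e_i$ and the other to an end of $e_{i+1}$. In each remaining copy, join one
vertex of degree $d-1$ to an end of some $e_i$. There are $(2d-2)s$ new edges, so
we can arrange that every end of every $e_i$ receives exactly $d-1$ of them.

The resulting graph $G$ is connected and has maximum degree $d$. It is bipartite
because the new edges are bridges. An induced matching contains at most one edge
of each copy and at most one edge meeting each $e_i$. Hence $\nu_s(G)\leq k$ for
$k=(2d-2)s+1$. Each copy accounts for at least $d^2$ edges when its incident new
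edges are included, so
\[
 m(G)\geq(k-s)d^2=kd^2-\frac{d}{2d-2}\,(k-1)d .
\]
Letting $s$ and $d$ grow, we see that the constant $\frac16$ in Theorem
\ref{thm:main} cannot be replaced by any constant larger than $\frac12$.

The proof is also algorithmic. Running the first procedure for all choices of
$h_2$ produces a reducible set or a cell that forms a component. Repeating this on
the remaining graph yields a scattered family and an induced matching that witness
(\ref{eq:few}). Claim \ref{clm:side} then gives two more induced matchings, one
for each side. For a $d$-regular graph we first delete a vertex as above. All of
this takes polynomial time, and the largest of the three matchings has at least
$3(n(G)-1)/(6d-1)$ edges.

\end{document}
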